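# Quantizing all quotients of affine vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite-dimensional simple Lie algebra and let $\mathcal V$ be Kong's quantum affine vertex algebra of level $\ell$. Kong showed that, for a positive integer $\ell$, the simple affine vertex algebra $L_\ell(\mathfrak g)$ is the classical limit of a quotient of $\mathcal V$. We prove this for every $\ell\in\mathbb C$ and every quotient of the universal affine vertex algebra. At the critical level we show, in all types, that the whole Feigin–Frenkel centre lifts to the centre of $\mathcal V$. At admissible levels we determine the $\phi$-coordinated modules of the quantized simple algebra. Finally, we show that the classical limit theorem fails for general symmetrizable Kac–Moody algebras.

## 1. Introduction

### Previous results

To a symmetrizable generalized Cartan matrix and a level $\ell\in\mathbb C$, Kong [K1] attached an $\hbar$-adic quantum vertex algebra $\mathcal V=V_{\hat{\mathfrak g},\hbar}(\ell,0)$. Its $\phi$-coordinated modules, in the sense of Li [L2], are exactly the restricted level $\ell$ modules of the quantum affinization $U_\hbar=\mathcal U_\hbar(\hat{\mathfrak g})$. The classical vertex algebra $V=V_{\hat{\mathfrak g}}(\ell,0)$ has a natural surjection
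$$\pi:V\longrightarrow \mathcal V/\hbar\mathcal V .$$

For $\ell\in\mathbb Z_{>0}$, Kong also defined a quotient $L_{\hat{\mathfrak g},\hbar}(\ell,0)$ and related its modules to integrable $U_\hbar$-modules. He proved
$$L_{\hat{\mathfrak g},\hbar}(\ell,0)/\hbar L_{\hat{\mathfrak g},\hbar}(\ell,0)\cong L_{\hat{\mathfrak g}}(\ell,0)\qquad(\mathfrak g\text{ of finite type},\ \ell\in\mathbb Z_{>0}).\tag{1.1}$$
Later papers add coproducts [K2], a double Yangian version [KL], and twisted versions and filtrations [K3]. The classical limit theorem recorded in the introduction of [K3], from July 2026, is still (1.1). I know of no stronger one for these algebras.

A second family of quantum vertex algebras is defined by $R$-matrices. Etingof and Kazhdan [EK5] deformed the universal affine vertex algebra of type $A$, and Butorac, Jing and Kožić [BJK] extended the construction to types $B,C,D$. For rational $R$-matrices, the centre at the critical level is known in types $A$ and $B$, and families of central elements are known in types $C$ and $D$ [JKMY, BJK]. The trigonometric case of type $A$ is studied in [KM]. Central elements of the completed quantum affine algebra itself are constructed in [DE].

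### New results

Except in Theorem D and Section 8, $\mathfrak g$ is finite-dimensional and simple, with dual Coxeter number $h^\vee$. Then $V$ is the universal affine vertex algebra $V^\ell(\mathfrak g)$. For $\ell\ne-h^\vee$, let $N$ be its maximal ideal and put $L=V/N=L_\ell(\mathfrak g)$.

Ideals are two-sided. Call an ideal $J\subset\mathcal V$ *flat* if it is closed and $J\cap\hbar\mathcal V=\hbar J$. Equivalently, $\mathcal V/J$ is topologically free. The *reduction* of $J$ is $\bar J=J/\hbar J\subset\mathcal V/\hbar\mathcal V$. For a module $M$ in the affine category $\mathcal O$, let $M^q$ be its Etingof–Kazhdan deformation, recalled in Section 2.

**Theorem A.** *Let $\ell\in\mathbb C$ be arbitrary.*

1. *The map $\pi$ is an isomorphism.*
2. *There is a map $I\mapsto I_\hbar$ from ideals of $V$ to flat ideals of $\mathcal V$, preserving finite sums and intersections, such that $\mathcal V/I_\hbar$ is an $\hbar$-adic quantum vertex algebra with classical limit $V/I$.*
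3. *If $\ell\neq-h^\vee$, one may take $I_\hbar$ to be the annihilator of the $\phi$-coordinated module $(V/I)^q$. The ideal $N_\hbar$ contains every proper flat ideal, and it is the only flat ideal with reduction $N$.*

Thus $\mathcal L:=\mathcal V/N_\hbar$ is a canonical quantization of $L_\ell(\mathfrak g)$ at every noncritical level. By uniqueness and (1.1), it equals $L_{\hat{\mathfrak g},\hbar}(\ell,0)$ when $\ell\in\mathbb Z_{>0}$.

Following [JKMY], define the centre of $\mathcal V$ by
$$\mathcal Z=\{v\in\mathcal V: a_jv=0\text{ for all }a\in\mathcal V,\ j\ge0\}.$$

**Theorem B.** *Let $\ell=-h^\vee$, and let $\mathfrak z\subset V$ be the Feigin–Frenkel centre. Then $\mathcal Z$ is a commutative differential algebra, and there is an isomorphism of differential $\mathbb C[[\hbar]]$-algebras*
$$\mathfrak z[[\hbar]]=\mathbb C[\partial^nS_i:1\le i\le\operatorname{rk}\mathfrak g,\ n\ge0][[\hbar]]\ \cong\ \mathcal Z$$
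*that reduces to the identity modulo $\hbar$. As a module over this algebra, $\mathcal V\cong V[[\hbar]]$.*

**Theorem C.** *Let $\ell$ be an admissible level, and let $W$ be a restricted $U_\hbar$-module of level $\ell$. Then $W$ is a $\phi$-coordinated $\mathcal L$-module if and only if the $\hat{\mathfrak g}$-module $W/\hbar W$ is an $L$-module.*

*In particular, let $\lambda$ be a complex weight of level $\ell$. The irreducible highest weight module $L(\lambda)^q$ is a $\phi$-coordinated $\mathcal L$-module if and only if $\lambda$ is admissible and its integral root system is isomorphic to that of $\ell\Lambda_0$.*

Positive integer levels are admissible. The first assertion of Theorem C needs no weight hypothesis on $W$.

Theorem A removes the restriction on the level in (1.1). The restriction on the type cannot simply be dropped.

**Theorem D.** *For the Cartan matrix $\begin{pmatrix}2&-2\\-3&2\end{pmatrix}$ and every integer $\ell\ge3$, neither of the natural surjections*
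$$V_{\hat{\mathfrak g}}(\ell,0)\to\mathcal V/\hbar\mathcal V,\qquad L_{\hat{\mathfrak g}}(\ell,0)\to L_{\hat{\mathfrak g},\hbar}(\ell,0)/\hbar L_{\hat{\mathfrak g},\hbar}(\ell,0)$$
*is injective.*

Theorem A(1) follows quickly from known results. The main work is to lift ideals and central elements, since kernels can shrink under deformation. We lift one power of $\hbar$ at a time. The error at each step is detected on a classical vacuum module, where the state–field correspondence supplies a correction. The method does not give explicit generators. At non-admissible levels we do not classify the $\mathcal L$-modules.

## 2. Notation and quoted results

Let $(a_{ij})$ be the Cartan matrix, let $r_i$ be its coprime symmetrizers, and put
$$r=\operatorname{lcm}(r_i),\qquad b_{ij}=r_ia_{ij},\qquad k=r\ell,\qquad q=e^\hbar.$$
Let $x_i^\pm$ be Chevalley generators, $h_i=r_i[x_i^+,x_i^-]$, and $G=\{h_i,x_i^\pm\}\subset\mathfrak g=V_1$. The same letters denote the generators of $\mathcal V$.

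We write $\partial$ for translation and $D$ for the degree operator of $V=\bigoplus_{d\ge0}V_d$. In a vertex algebra, a quantum vertex algebra or an ordinary module, we write
$$Y(a,z)=\sum_na_nz^{-n-1},\qquad a\{f\}=\operatorname{Res}_tf(t)Y(a,t).$$

We use the definitions and numbering of the arXiv version of [K1]. The Serre relations are imposed for all $i\ne j$, as in [K2, K3]. The $x^+x^-$ relation is taken in the form of [K1, Proposition 6.10].

### $\phi$-coordinated modules

We write $X_W(v,z)$ for the action on a $\phi$-coordinated module $W$. For $u\in G$ put $X_W(u,z)=\sum_m u(m)z^{-m}$. By definition, modulo any fixed power of $\hbar$ and for $K$ large,
$$(1-e^{-x})^KX_W(Y(a,x)b,z)=\Big((1-z/z_1)^KX_W(a,z_1)X_W(b,z)\Big)\Big|_{z_1=ze^x}.\tag{2.1}$$
Put
$$J_n=J_n(W)=\{v\in\mathcal V:X_W(v,z)\equiv0\bmod\hbar^n\}.$$
By (2.1),
$$a\in J_m,\ b\in J_n\ \Longrightarrow\ a_jb\in J_{m+n}\quad\text{for all }j\in\mathbb Z.\tag{2.2}$$
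So each $J_n$ is an ideal containing $\hbar^n\mathcal V$. Since $W$ is torsion-free, $\operatorname{Ann}W=\bigcap_nJ_n$ is a flat ideal.

### Results of Kong and Li

**(K1)** [K1, Proposition 6.5, Theorem 6.6]. The algebra $\mathcal V$ is an $\hbar$-adic quantum vertex algebra, and $\pi$ is surjective. In particular, monomials in the modes of $G$, applied to $\mathbf 1$, topologically span $\mathcal V$. The braiding satisfies $S^{21}(z)S(-z)=1$ and the hexagon identity
$$S(z)(Y(w)\otimes1)=(Y(w)\otimes1)S^{23}(z)S^{13}(z+w).$$

**(K2)** [K1, (6.6), (6.7), Theorem 5.13, Lemma 6.1]. Put $s(z)=e^{z/2}-e^{-z/2}$ and $p=s'/s$. In $\mathbb C[d/dz][[\hbar]]$ define
$$\mathsf q=e^{\hbar\,d/dz},\qquad [c]=\frac{\mathsf q^c-\mathsf q^{-c}}{\mathsf q-\mathsf q^{-1}},\qquad \mathsf F=\frac{\mathsf q-\mathsf q^{-1}}{d/dz}.$$
Taking residues in Kong's relations gives, for $n\ge0$,
$$\begin{aligned}
[(h_i)_n,Y(x_j^\pm,z)]&=\pm\big([b_{ij}]\mathsf q^{-k}z^n\big)\,Y(x_j^\pm,z),\\
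[(h_i)_n,Y(h_j,z)]&=[b_{ij}][k]\mathsf q^{-k}(nz^{n-1}).
\end{aligned}\tag{2.3}$$
Put
$$\mu_{ij}=[b_{ij}](\mathsf q^k-\mathsf q^{-k})p,\qquad \nu_{ij}=-[b_{ij}]\mathsf Fp=\log\frac{s(z-b_{ij}\hbar)}{s(z+b_{ij}\hbar)}.$$
The braiding on generators is
$$\begin{aligned}
S(z)(h_j\otimes h_i)&=h_j\otimes h_i+([k]\mu_{ij}')\,\mathbf 1\otimes\mathbf 1,\\
S(z)(x_j^\pm\otimes h_i)&=x_j^\pm\otimes h_i\pm\mu_{ij}\,x_j^\pm\otimes\mathbf 1,\\
S(z)(h_j\otimes x_i^\pm)&=(h_j\mp\mu_{ij}\mathbf 1)\otimes x_i^\pm,\\
S(z)(x_j^\epsilon\otimes x_i^{\epsilon'})&=e^{\epsilon\epsilon'\nu_{ij}}\,x_j^\epsilon\otimes x_i^{\epsilon'}.
\end{aligned}\tag{2.4}$$

**(K3)** [L1, (2.25)] and [K1, Proposition 7.3]. Suppose that $S(z)(v\otimes u)=\sum_a f_a(e^z)\,v^a\otimes u^a$, an $\hbar$-adically convergent sum with rational functions $f_a$. Then
$$\begin{aligned}
&Y(u,z_1)Y(v,z_2)-\sum_a\iota_{z_2,z_1}f_a(e^{z_2-z_1})\,Y(v^a,z_2)Y(u^a,z_1)\\
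&\qquad=\sum_{j\ge0}Y(u_jv,z_2)\frac{\partial_{z_2}^j}{j!}z_1^{-1}\delta(z_2/z_1),
\end{aligned}\tag{2.5}$$
where $\iota_{z_2,z_1}$ denotes expansion in increasing powers of $z_1$. On every $\phi$-coordinated module,
$$\begin{aligned}
&X_W(u,z_1)X_W(v,z_2)-\sum_a\iota_{z_2,z_1}f_a(z_2/z_1)\,X_W(v^a,z_2)X_W(u^a,z_1)\\
&\qquad=\sum_{j\ge0}X_W(u_jv,z_2)\frac{(z_2\partial_{z_2})^j}{j!}\delta(z_2/z_1).
\end{aligned}\tag{2.6}$$

**(K4)** [K1, Lemma 8.5, Theorem 8.12]. Restricted $U_\hbar$-modules of level $\ell$ are the same as $\phi$-coordinated $\mathcal V$-modules. In terms of Drinfeld currents,
$$X_W(x_i^+,z)=x_{i,q}^+(z),\qquad X_W(x_i^-,z)=x_{i,q}^-(zq^{-k})\,\phi_{i,q}^+(zq^{-k/2})^{-1},$$
and $h_i(m)=c_mh_{i,q}(m)$, with $c_m\in1+\hbar\mathbb C[[\hbar]]$ and $c_0=1$.

In particular, for $u\in G$, the operator $u(m)$ has the same weight and degree as $u\otimes t^m$. It acts as $u\otimes t^m$ on the smooth $\hat{\mathfrak g}$-module $W/\hbar W$.

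### The Etingof–Kazhdan functor

**(EK)** [EK6, Theorems 3.7 and 4.2]. Let $M$ lie in category $\mathcal O$ of the affine Kac–Moody algebra. Then $M^q:=M[[\hbar]]$ carries an action of the Drinfeld–Jimbo algebra that deforms the given action and leaves the Cartan action unchanged. Every homomorphism $M\to M'$, extended $\mathbb C[[\hbar]]$-linearly, is a homomorphism $M^q\to M'^q$. The module $L(\lambda)^q$ is the irreducible quantum module of highest weight $\lambda$.

By the Drinfeld–Beck realization [B], if $M$ has level $\ell$, then $M^q$ is a $U_\hbar$-module of level $\ell$. It is restricted for degree reasons, so (K4) makes it a $\phi$-coordinated $\mathcal V$-module.

## 3. The braiding in terms of Cartan modes

The ring $\mathbb C[p]$ consists of rational functions of $e^z$. It is closed under differentiation, because $p'=\frac14-p^2$. For $f\in\hbar\,\mathbb C[p][[\hbar]]$ put
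$$H_i^f(z)=\sum_{n\ge0}\frac{f^{(n)}(z)}{n!}(h_i)_n .$$
On a given vector, this sum is finite modulo each power of $\hbar$. Such operators go back to the pseudoderivations of [EK5]. Define
$$A_i=H_i^f\ \text{ for }f=(\mathsf q^{2k}-1)p,\qquad B_i=H_i^f\ \text{ for }f=-\mathsf q^k\mathsf Fp.$$

**Lemma 3.1.** *For all $v\in\mathcal V$,*
$$S(z)(v\otimes h_i)=v\otimes h_i+A_i(z)v\otimes\mathbf 1,\qquad S(z)(v\otimes x_i^\pm)=e^{\pm B_i(z)}v\otimes x_i^\pm .$$

*Proof.* By (2.3) and Taylor's formula,
$$\begin{aligned}
[H_i^f(z),Y(x_j^\pm,w)]&=\pm([b_{ij}]\mathsf q^{-k}f)(z+w)\,Y(x_j^\pm,w),\\
[H_i^f(z),Y(h_j,w)]&=([b_{ij}][k]\mathsf q^{-k}f')(z+w).
\end{aligned}$$
Also $H_i^f(z)\mathbf 1=0$. Applying these identities to $\mathbf 1$ and setting $w=0$ gives
$$A_ix_j^\pm=\pm\mu_{ij}x_j^\pm,\qquad A_ih_j=([k]\mu_{ij}')\mathbf 1,$$
$$B_ix_j^\pm=\pm\nu_{ij}x_j^\pm,\qquad B_ih_j=([k]\nu_{ij}')\mathbf 1=-\mu_{ij}\mathbf 1 .$$
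By (2.4), the lemma holds for $v\in G\cup\{\mathbf 1\}$.

The same identities show that, for $u$ in the span of $G\cup\{\mathbf 1\}$,
$$\begin{aligned}
A_i(z)Y(u,w)&=Y(A_i(z+w)u,w)+Y(u,w)A_i(z),\\
e^{\pm B_i(z)}Y(u,w)&=Y(e^{\pm B_i(z+w)}u,w)\,e^{\pm B_i(z)}.
\end{aligned}$$
Comparing with the hexagon identity, we see that if the lemma holds for $v$, then it holds for all coefficients of $Y(u,w)v$ with $u\in G$. By (K1) it holds for all $v$. ∎

**Corollary 3.2.** *For every flat ideal $J$, the quotient $\mathcal V/J$ is an $\hbar$-adic quantum vertex algebra with the induced braiding.*

*Proof.* The ideal $J$ is stable under the modes of $h_i$. By Lemma 3.1, $S(z)$ sends $J\otimes G$ into $J\hat\otimes\mathcal V\hat\otimes\mathbb C((z))[[\hbar]]$. Unitarity gives
$$S(z)(h_i\otimes v)=h_i\otimes v-\mathbf 1\otimes A_i(-z)v,\qquad S(z)(x_i^\pm\otimes v)=x_i^\pm\otimes e^{\mp B_i(-z)}v.$$
So $S(z)$ sends $G\otimes J$ into $\mathcal V\hat\otimes J\hat\otimes\mathbb C((z))[[\hbar]]$. These are the hypotheses of [K1, Lemma 3.3], which gives the conclusion. ∎

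The next lemma says that the classical commutator formula holds at the first order at which an error can occur.

**Lemma 3.3.** *Let $W$ be a $\phi$-coordinated module and let $n\ge1$. Suppose that $(h_i)_jv\in J_n(W)$ for all $i$ and all $j\ge0$. Then for $u\in G$, modulo $\hbar^{n+1}$,*
$$[X_W(u,z_1),X_W(v,z)]\equiv\sum_{j\ge0}X_W(u_jv,z)\frac{(z\partial_z)^j}{j!}\delta(z/z_1),\tag{3.1}$$
*where only finitely many terms are nonzero. Equivalently, for all $m\in\mathbb Z$,*
$$[u(m),X_W(v,z)]\equiv z^mX_W\big(u\{e^{mt}\}v,z\big)\pmod{\hbar^{n+1}}.\tag{3.2}$$

*Proof.* The operators $A_i$ and $B_i$ are divisible by $\hbar$, and $J_n$ is an ideal. By Lemma 3.1, $S(z)(v\otimes u)-v\otimes u$ is therefore a convergent sum of terms $\hbar f(e^z)\,v'\otimes u'$, with $f$ rational and $v'\in J_n$. Such terms contribute zero to (2.6) modulo $\hbar^{n+1}$. This gives (3.1). The sum is finite because $u_jv\to0$ as $j\to\infty$. Taking the coefficient of $z_1^{-m}$ gives (3.2). ∎

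## 4. Vacuum modules

We use Zhu's change of coordinate [Z]. The substitution $t\mapsto\log(1+t)$ is an automorphism of $\mathfrak g((t))\oplus\mathbb Cc$ preserving $\mathfrak g[[t]]$. It induces a linear automorphism $R$ of $V$ such that
$$R\mathbf 1=\mathbf 1,\qquad R\,a\{f(t)\}=a\{f(\log(1+t))\}\,R\qquad(a\in\mathfrak g).$$
Equivalently, $RY(a,x)=e^xY(a,e^x-1)R$. For $j\ge0$ put $a_{\langle j\rangle}=a\{(e^t-1)^j\}$. Then
$$R\,a_{\langle j\rangle}=a_jR.\tag{4.1}$$

**Lemma 4.1.** *If $\ell\ne-h^\vee$, every ideal $I\subset V$ is graded and satisfies $RI=I$.*

*Proof.* The operator $D$ is the Sugawara operator $L_0$, so all $\hat{\mathfrak g}$-submodules of $V$ are graded. This applies to $I$, $RI$ and $R^{-1}I$. For $v\in I_d$, we have $R^{\pm1}v\in v+V_{<d}$. Hence $v\in R^{\pm1}I$. So $I\subset RI$ and $I\subset R^{-1}I$. ∎

For a $\phi$-coordinated module $W$ and $v\in V$, let $\bar X(v,z)$ be the action of $\pi(v)$ on $M=W/\hbar W$. As a smooth $\hat{\mathfrak g}$-module, $M$ is also an ordinary $V$-module, with action $Y_M$. The following relation between the two actions is standard.

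**Lemma 4.2.** *We have $\bar X(v,z)=Y_M(z^DRv,z)$.*

*Proof.* Denote the right side by $X'(v,z)$. Both sides are the identity for $v=\mathbf 1$. For $u\in G$, (K4) gives $\bar X(u,z)=zY_M(u,z)$.

Use ordinary weak associativity and the identity $z^DY(u,y)z^{-D}=zY(u,zy)$. For $K$ large,
$$\begin{aligned}
&\big((1-z/z_1)^K\bar X(u,z_1)X'(v,z)\big)\big|_{z_1=ze^x}\\
&\qquad=(1-e^{-x})^K\,ze^x\,Y_M\big(Y(u,z(e^x-1))z^DRv,z\big)\\
&\qquad=(1-e^{-x})^KX'(Y(u,x)v,z).
\end{aligned}$$
By (2.1), $\bar X$ satisfies the same recursion. Since $G$ generates $V$, we get $\bar X=X'$. ∎

Now let $I\subset V$ be a proper graded ideal, $Q=V/I$, and $W=Q^q$. Write $|0\rangle\in Q$ for the vacuum and $\widehat Q=\prod_dQ_d$. Call a field on $Q$ or $W$ *homogeneous* if its coefficient of $z^m$ raises degree by $m$, for every $m$.

**Lemma 4.3.**

1. *Every field $X_W(v,z)$ is homogeneous.*
2. *If $\xi\in Q_d$ is killed by $\mathfrak g[t]$, then $u(m)\xi=0$ in $W$ for all $u\in G$ and $m\ge0$. In particular this holds for $\xi=|0\rangle$.*

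*Proof.* (1) This holds for generators by (K4). It is preserved by the products (2.1) and by $\hbar$-adic limits.

(2) Let $M=U(\hat{\mathfrak g})\xi$. By (EK), $M[[\hbar]]$ is a $U_\hbar$-submodule of $W$. The module $M$ vanishes in degrees below $d$, and $M_d=\mathbb C\xi$ has weight zero for $\mathfrak g$. Thus $u(m)\xi=0$ for $m>0$ by degree, and $u(0)\xi=0$ by weight. ∎

For a homogeneous field $T$ on $Q$, the coefficient of $z^d$ in $T(z)|0\rangle$ lies in $Q_d$. We may therefore set $z=1$ and define
$$\theta(T)=e^{-\partial}\,T(1)|0\rangle\in\widehat Q .$$
We have $\theta(T)=0$ if and only if $T(z)|0\rangle=0$. Lemma 4.2 gives
$$\theta(\bar X(v,\cdot))=Rv+I\qquad(v\in V).\tag{4.2}$$
From $[\partial,a_j]=-ja_{j-1}$ we obtain, on $\widehat Q$,
$$a_j\,e^{-\partial}=e^{-\partial}\,a\{(t-1)^j\}\qquad(a\in\mathfrak g,\ j\ge0).\tag{4.3}$$

**Proof of Theorem A(1).** Take $I=0$. If $\pi(v)=0$, then $\bar X(v,z)=0$, so $Rv=0$ by (4.2). Thus $\pi$ is injective. It is surjective by (K1). ∎

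From now on we identify $\mathcal V/\hbar\mathcal V$ with $V$.

## 5. Lifting ideals at noncritical levels

Let $\ell\ne-h^\vee$, let $I$ be a proper ideal, and keep $Q=V/I$ and $W=Q^q$.

**Lemma 5.1.** *Let $M\subset V$ be a $\mathfrak g[t]$-submodule. Every $\mathfrak g[t]$-homomorphism $\psi:M\to\widehat Q/Q$ is zero.*

*Proof.* Suppose not, and choose $d_0$ minimal with $\psi(M\cap V_{\le d_0})\neq0$. This image is a finite-dimensional $\mathfrak g$-module killed by $t\mathfrak g[t]$. Choose a highest weight vector in it, of weight $\lambda$, represented by $(\xi_d)_{d\ge0}\in\widehat Q$.

The class of $(\xi_d)$ is killed by the positive affine Chevalley generators and by the elements $h_i-\lambda(h_i)$. These are finitely many homogeneous operators. Hence they all kill $\xi_d$ for all large $d$.

By the Sugawara formula, a nonzero singular vector of $\mathfrak g$-weight $\lambda$ has degree
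$$\frac{(\lambda,\lambda+2\rho)}{2(\ell+h^\vee)}.$$
So $\xi_d=0$ for all large $d$. The class of $(\xi_d)$ is then zero, a contradiction. ∎

**Proposition 5.2.** *For all $n\ge1$, we have $J_n(W)=J_{n+1}(W)+\hbar^n\mathcal V$.*

*Proof.* For $v\in J_n$, define a homogeneous field on $Q$ and a vector of $\widehat Q$ by
$$T_v(z)=\hbar^{-n}X_W(v,z)\bmod\hbar,\qquad\Theta(v)=\theta(T_v).$$
Since $J_n$ is an ideal, Lemma 3.3 applies to every $v\in J_n$.

*Step 1: equivariance.* Take $m\ge0$ in (3.2), divide by $\hbar^n$, apply the result to $|0\rangle$, and set $z=1$. This gives
$$u\{t^m\}\,T_v(1)|0\rangle=T_{u\{e^{mt}\}v}(1)|0\rangle.$$
Taking linear combinations and using (4.3), we get
$$u_j\,\Theta(v)=\Theta(u_{\langle j\rangle}v)\qquad(u\in G,\ j\ge0).\tag{5.1}$$

*Step 2: $\Theta(J_n)\subset Q$.* Put $F^a=J_n\cap\hbar^a\mathcal V$. We prove $\Theta(F^a)\subset Q$ by downward induction on $a$, starting from $\Theta(F^{n+1})=0$.

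Division by $\hbar^a$ identifies $F^a/F^{a+1}$ with an ideal $M$ of $V$. If $\Theta(F^{a+1})\subset Q$, then $\Theta$ induces a linear map $\bar\Theta:M\to\widehat Q/Q$. The elements $u\otimes t^j$, with $u\in G$ and $j\ge0$, generate $\mathfrak g[t]$. So (4.1) and (5.1) show that
$$\bar\Theta R^{-1}:RM\to\widehat Q/Q$$
is a $\mathfrak g[t]$-homomorphism. It is zero by Lemma 5.1. Hence $\Theta(F^a)\subset Q$.

*Step 3: correction.* Let $v\in J_n$. By Step 2, there is $w\in V$ with $Rw+I=\Theta(v)$. Choose a lift $\tilde w\in\mathcal V$ and put $v'=v-\hbar^n\tilde w\in J_n$. By (4.2), $\Theta(v')=0$. So $T=T_{v'}$ satisfies $T(z)|0\rangle=0$.

We show that $T=0$ by the argument of Goddard's uniqueness theorem. By (3.1), for $u\in G$ and $K$ large,
$$(z_1-z)^K[Y_Q(u,z_1),T(z)]=0.$$
If $T(z)\xi=0$, it follows that $(z_1-z)^KT(z)Y_Q(u,z_1)\xi=0$. Multiplication by $z_1-z$ is injective on $Q((z))((z_1))$, so $T(z)Y_Q(u,z_1)\xi=0$.

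Thus the vectors killed by $T(z)$ form a $\hat{\mathfrak g}$-submodule containing $|0\rangle$. Hence $T=0$, which means $v'\in J_{n+1}$. ∎

**Proof of Theorem A(2) and A(3) for $\ell\ne-h^\vee$.** Put $I_\hbar=\operatorname{Ann}\big((V/I)^q\big)$. This is a flat ideal, and it equals $\mathcal V$ if $I=V$.

*The reduction.* Let $I$ be proper. By Lemmas 4.1 and 4.2 and formula (4.2), we have $J_1/\hbar\mathcal V=R^{-1}I=I$. In particular $\overline{I_\hbar}\subset I$.

Given $v_1\in J_1$, Proposition 5.2 produces $v_n\in J_n$ with $v_{n+1}\equiv v_n\bmod\hbar^n$. The limit lies in $\bigcap_nJ_n=I_\hbar$ and is congruent to $v_1$ modulo $\hbar$. So $\overline{I_\hbar}=I$. By Corollary 3.2, $\mathcal V/I_\hbar$ is a quantum vertex algebra with classical limit $V/I$.

*Intersections and sums.* The module $V/(I\cap I')$ maps onto $V/I$ and onto $V/I'$, and it embeds in their direct sum. By (EK), the same holds for the deformed modules. So $(I\cap I')_\hbar=I_\hbar\cap I'_\hbar$. In particular, $I\mapsto I_\hbar$ preserves inclusions. The addition map $I_\hbar\oplus I'_\hbar\to(I+I')_\hbar$ is onto modulo $\hbar$, so it is onto by completeness.

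*Maximality and uniqueness.* By completeness, two nested flat ideals with the same reduction are equal. So a proper flat ideal $J$ has $\bar J\neq V$. Therefore $L_0$ is diagonalizable on $\bar J$ with positive eigenvalues.

Suppose that $J$ has nonzero image in $\mathcal L=\mathcal V/N_\hbar$. Let $n$ be maximal such that this image lies in $\hbar^n\mathcal L$. Dividing by $\hbar^n$ and reducing gives a nonzero $V$-module map $\bar J\to L$. It is onto because $L$ is simple. This is impossible, since $L_0$ has the eigenvalue $0$ on $L$.

Hence $J\subset N_\hbar$. If also $\bar J=N$, then $J=N_\hbar$. ∎

## 6. The critical level

Let $\ell=-h^\vee$ and $\mathfrak z=V^{\mathfrak g[t]}$. We use two classical theorems.

**(FF)** [FF]. The algebra $\mathfrak z$ is the free commutative differential algebra on $\operatorname{rk}\mathfrak g$ homogeneous generators $S_i$ of positive degree.

**(FG)** [FG]. Consider the smooth modules of critical level on which $\mathfrak g[[t]]$ integrates to its group, and on which the centre of the completed enveloping algebra acts through its quotient $\mathfrak z$. This category is equivalent to the category of $\mathfrak z$-modules, through the functors $M\mapsto M^{\mathfrak g[[t]]}$ and $E\mapsto V\otimes_{\mathfrak z}E$.

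By (FG), every ideal $I\subset V$ equals $(I\cap\mathfrak z)V$. Also $V$ is flat over $\mathfrak z$, and hence free, since it is nonnegatively graded.

**Lemma 6.1.** *For $v\in\mathcal V$, the following are equivalent:*

1. *$v\in\mathcal Z$;*
2. *$u_jv=0$ for all $u\in G$ and $j\ge0$;*
3. *$[Y(a,z_1),Y(v,z_2)]=0$ for all $a\in\mathcal V$.*

*Proof.* Clearly (1) implies (2). Assume (2). Lemma 3.1 gives $S(z)(v\otimes u)=v\otimes u$ for $u\in G$, so (2.5) gives (3) for $a\in G$. By weak associativity, the elements $a$ satisfying (3) form a closed subalgebra. So (3) holds for all $a$. Finally, (3) gives $a_jv=v_{-1}a_j\mathbf 1=0$ for $j\ge0$. ∎

**Proposition 6.2.** *Reduction modulo $\hbar$ maps $\mathcal Z$ onto $\mathfrak z$.*

*Proof.* Put
$$Z_n=\{v\in\mathcal V:u_jv\in\hbar^n\mathcal V\text{ for all }u\in G,\ j\ge0\}.$$
Then $Z_1/\hbar\mathcal V=\mathfrak z$ and $\bigcap_nZ_n=\mathcal Z$. As in Section 5, it suffices to prove $Z_n=Z_{n+1}+\hbar^n\mathcal V$ for $n\ge1$.

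Let $v\in Z_n$. For $u\in G$ and $f\in\mathbb C[[t]]$, define
$$c_u(f)=\hbar^{-n}u\{f\}v\bmod\hbar\ \in V.$$
This depends only on a fixed finite number of Taylor coefficients of $f$.

Take $W=V^q$ and write
$$\xi=X_W(v,1)|0\rangle=\sum_{a\ge0}\hbar^a\xi^{(a)},\qquad\xi^{(a)}\in\widehat V.$$
Lemma 3.3 applies to $v$, because $\hbar^n\mathcal V\subset J_n(W)$. Together with Lemma 4.3 and (4.2), it gives, for $m\ge0$,
$$u(m)\xi\equiv\hbar^n\,e^\partial R\,c_u(e^{mt})\pmod{\hbar^{n+1}}.\tag{6.1}$$

We claim that, for $a<n$, the vector $\xi^{(a)}$ is killed by all the quantum operators $u(m)$ with $m\ge0$. Suppose this holds for smaller indices. The coefficient of $\hbar^a$ in (6.1) then says that all the classical operators $u_m$, $m\ge0$, kill $\xi^{(a)}$. So the homogeneous components of $\xi^{(a)}$ lie in $\mathfrak z$, and Lemma 4.3(2) proves the claim.

The coefficient of $\hbar^n$ in (6.1) now reads
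$$u_m\xi^{(n)}=e^\partial R\,c_u(e^{mt})\qquad(m\ge0).$$
By (4.3), the vector $\eta=e^{-\partial}\xi^{(n)}\in\widehat V$ satisfies
$$u_j\eta=R\,c_u\big((e^t-1)^j\big)\qquad(u\in G,\ j\ge0).\tag{6.2}$$
The right sides lie in $V$, and only finitely many are nonzero. So all but finitely many homogeneous components of $\eta$ are killed by every $u_j$. Discarding those components, we obtain a solution $\eta\in V$ of (6.2).

Put $w=R^{-1}\eta$. By (4.1), $u\{f\}w=c_u(f)$ for $f=(e^t-1)^j$. These functions span $\mathbb C[[t]]$ modulo every power of $t$, so the equality holds for all $f\in\mathbb C[[t]]$. Hence $v-\hbar^n\tilde w\in Z_{n+1}$ for any lift $\tilde w$ of $w$. ∎

**Proof of Theorem B.** Let $v\in\mathcal Z$. For $j\ge0$, the mode $v_j$ kills $\mathbf 1$ and commutes with all modes, so it is zero. It follows that
$$Y(v,z)=(e^{z\partial}v)_{-1},\qquad Y(v_{-1}a,z)=Y(v,z)Y(a,z)\quad(a\in\mathcal V).\tag{6.3}$$
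By Lemma 6.1 and (6.3), $\mathcal Z$ is a commutative associative algebra under $v\cdot a=v_{-1}a$, with derivation $\partial$. The same formula makes $\mathcal V$ a $\mathcal Z$-module.

The submodule $\mathcal Z$ is closed and satisfies $\mathcal Z\cap\hbar\mathcal V=\hbar\mathcal Z$. So it is topologically free, and $\mathcal Z/\hbar\mathcal Z=\mathfrak z$ by Proposition 6.2. By (FF), lifts of the $S_i$ define a homomorphism of differential algebras $\iota:\mathfrak z[[\hbar]]\to\mathcal Z$. It is the identity modulo $\hbar$, hence an isomorphism.

In the same way, lifting a $\mathfrak z$-basis of $V$ gives an isomorphism of $\mathfrak z[[\hbar]]$-modules $\Psi:V[[\hbar]]\to\mathcal V$ that reduces to the identity. ∎

**Proof of Theorem A(2) for $\ell=-h^\vee$.** For an ideal $I\subset V$, put $I_\hbar=\Psi(I[[\hbar]])$. This is a closed submodule with topologically free quotient and reduction $I$. The construction preserves finite sums and intersections.

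It remains to show that $I_\hbar$ is an ideal. The space $\mathfrak j=I\cap\mathfrak z$ is stable under $\partial$, and $I=\mathfrak jV$. So $I_\hbar$ is the closure of $\iota(\mathfrak j)\cdot\mathcal V$. For $v\in\iota(\mathfrak j)$ and $a,b\in\mathcal V$, Lemma 6.1 and (6.3) give
$$Y(a,z)(v\cdot b)=v\cdot Y(a,z)b,\qquad Y(v\cdot b,z)a=(e^{z\partial}v)\cdot Y(b,z)a.$$
All coefficients on the right lie in $I_\hbar$. So $I_\hbar$ is a flat ideal, and Corollary 3.2 finishes the proof. ∎

## 7. Admissible levels

Admissible levels are noncritical. We use the following two theorems.

**Arakawa** [A, Main Theorem]. At an admissible level $\ell$, the module $L(\lambda)$ is an $L$-module if and only if $\lambda$ is admissible with integral root system isomorphic to that of $\ell\Lambda_0$. Admissibility includes the condition $\langle\lambda+\hat\rho,\beta^\vee\rangle\notin\mathbb Z_{\le0}$ for all positive real roots $\beta$.

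**Kac–Kazhdan** [KK]. Suppose that $L(\mu)$ is a subquotient of a noncritical Verma module $M(\lambda)$ and $\mu\neq\lambda$. Then $\langle\mu+\hat\rho,\beta^\vee\rangle\in\mathbb Z_{<0}$ for some positive real root $\beta$. This is the last step of the Kac–Kazhdan chain from $\lambda$ to $\mu$.

**Lemma 7.1.** *At an admissible level, $N$ is spanned by the vectors $a_jb$ with $a,b\in N$ and $j\in\mathbb Z$.*

*Proof.* Let $N^2$ be this span. It is a $\hat{\mathfrak g}$-submodule by the commutator formula, and $N/N^2$ is an $L$-module in category $\mathcal O$.

If $N/N^2\ne0$, it has an irreducible subquotient $L(\mu)$. By Arakawa's theorem, $\mu$ is admissible. But $L(\mu)$ is a subquotient of $M(\ell\Lambda_0)$, and $\mu\ne\ell\Lambda_0$ because $N$ vanishes in degree zero. This contradicts the Kac–Kazhdan theorem. ∎

**Proof of Theorem C.** By Lemmas 4.1 and 4.2, $W/\hbar W$ is an $L$-module if and only if $N_\hbar\subset J_1(W)$. This inclusion certainly holds if $N_\hbar$ annihilates $W$.

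Conversely, suppose that $N_\hbar\subset J_n(W)$ for some $n\ge1$. Since $N_\hbar/\hbar N_\hbar=N$, Lemma 7.1 and (2.2) give
$$N_\hbar=\operatorname{span}\{a_jb:a,b\in N_\hbar\}+\hbar N_\hbar\ \subset\ J_{2n}+J_{n+1}=J_{n+1}.$$
By induction, $N_\hbar\subset J_1(W)$ implies that $N_\hbar$ annihilates $W$.

The last assertion follows from Arakawa's theorem, because $L(\lambda)^q$ reduces to $L(\lambda)$. ∎

## 8. Failure in indefinite type

We now prove Theorem D. Here
$$a_{12}=-2,\quad a_{21}=-3,\quad r_1=3,\quad r_2=2,\quad k=6\ell.$$
By [K1, Definition 2.6], $V_{\hat{\mathfrak g}}(\ell,0)$ is the vertex algebra generated by $h_i,x_i^\pm$ with the following relations, where $n\ge0$:
$$\begin{gathered}
(h_i)_nh_j=\delta_{n,1}b_{ij}k\mathbf 1,\qquad (h_i)_nx_j^\pm=\pm\delta_{n,0}b_{ij}x_j^\pm,\\
(x_i^+)_nx_j^-=\delta_{ij}r_i^{-1}(\delta_{n,0}h_i+\delta_{n,1}k\mathbf 1),\\
(x_i^\pm)_nx_j^\pm=0\quad\text{for }n\ge1-\delta_{ij},
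\end{gathered}\tag{8.1}$$
together with the Serre relations $(x_i^\pm)_0^{1-a_{ij}}x_j^\pm=0$ for $i\ne j$. The quotient $L_{\hat{\mathfrak g}}(\ell,0)$ has the further relations $(x_i^\pm)_{-1}^{k/r_i+1}\mathbf 1=0$.

Put $x=x_1^+$, $y=x_2^+$, and
$$\omega=\big(y_{-1}^4\mathbf 1\big)_7\big(x_{-1}^3\mathbf 1\big).$$
The next two propositions show that $\omega$ is a nonzero element of the kernel of each map in Theorem D.

**Proposition 8.1.** *For every $\ell\in\mathbb C$, we have $\pi(\omega)=0$.*

*Proof.* We use the Serre relations in the form of wheel conditions, an idea of Feigin–Odesskii and Enriquez [E]. Put $f_{ij}(z)=s(z-b_{ij}\hbar)/s(z)^{\delta_{ij}}$ and
$$Y_{i_1\dots i_m}(z_1,\dots,z_m)=\prod_{a<b}f_{i_ai_b}(z_a-z_b)\;Y(x_{i_1}^+,z_1)\cdots Y(x_{i_m}^+,z_m).$$
Each scalar factor is expanded in nonnegative powers of its later variable.

By [K1, Lemma 6.11], this expression changes only by a sign when the pairs $(i_a,z_a)$ are permuted. By [K1, Lemma 6.12], the Serre relations of $\mathcal V$ give
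$$Y_{1112}(c+6\hbar,\ c,\ c-6\hbar,\ c)=0,\tag{8.2}$$
$$Y_{22221}(c+6\hbar,\ c+2\hbar,\ c-2\hbar,\ c-6\hbar,\ c)=0,\tag{8.3}$$
where $c$ is a formal variable.

Let
$$P=Y_{2222111}(w_1,w_2,w_3,w_4,z_1,z_2,z_3)\mathbf 1.$$
Any variable can be moved to the last position, where it occurs only with nonnegative powers. So $P$ is a power series in all seven variables, with coefficients in $\mathcal V$.

Likewise, we can move $z_1,z_2,z_3,w_b$ to the last four positions. The other scalar factors are then power series in these four variables. So $P$ vanishes when these variables are specialized as in (8.2). In the same way, $P$ vanishes when $w_1,\dots,w_4,z_a$ are specialized as in (8.3).

Consider
$$P_*(w)=P(w+6\hbar,\,w+2\hbar,\,w-2\hbar,\,w-6\hbar,\ 6\hbar,\,0,\,-6\hbar)\in\mathcal V[[w]].$$
It vanishes at $w=\pm2\hbar$ and $w=\pm6\hbar$ by (8.2), and at $w=0$ by (8.3). Since $\mathcal V$ is complete and torsion-free, $P_*(w)$ is divisible by
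$$w(w^2-4\hbar^2)(w^2-36\hbar^2).$$
Its reduction modulo $\hbar$ is therefore divisible by $w^5$.

Modulo $\hbar$ we have $f_{ii}=1$ and $f_{21}=s$, and the fields $Y(y,w_b)$ commute. So the reduction of $P_*(w)$ is the image under $\pi$ of
$$s(w)^{12}\,Y\big(y_{-1}^4\mathbf 1,w\big)\,x_{-1}^3\mathbf 1 .$$
Hence the image of $Y(y_{-1}^4\mathbf 1,w)x_{-1}^3\mathbf 1$ has a pole of order at most $7$. Its coefficient of $w^{-8}$ is $\pi(\omega)$, which must vanish. ∎

**Proposition 8.2.** *For every integer $\ell\ge3$, we have $\omega\neq0$ in $L_{\hat{\mathfrak g}}(\ell,0)$.*

*Proof.* We construct a homomorphism to a lattice vertex algebra that does not kill $\omega$.

Take two triangles and double one edge in each. Join the two remaining vertices of degree two by a new edge. Add $\ell-3$ components, each consisting of two vertices joined by three edges. The result is a loopless trivalent multigraph. Its vertex set $\Gamma_1$ and edge set $\Gamma_2$ satisfy
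$$|\Gamma_1|=2\ell=k/r_1,\qquad|\Gamma_2|=3\ell=k/r_2.$$

Form the even lattice with basis $\alpha_\sigma$, $\sigma\in\Gamma_1\sqcup\Gamma_2$. Put $(\alpha_\sigma,\alpha_\sigma)=2$. Distinct basis vectors have product $-1$ for an incident vertex and edge, and product $0$ otherwise. Embed this lattice in a nondegenerate even lattice $\Lambda$.

In the lattice vertex algebra $V_\Lambda$, the component of lattice degree $\gamma$ has conformal weights at least $(\gamma,\gamma)/2$. Also $Y(e^\beta,z)e^\gamma$ has leading term $\pm z^{(\beta,\gamma)}e^{\beta+\gamma}$. Choose signs so that $(e^{\alpha_\sigma})_1e^{-\alpha_\sigma}=\mathbf 1$, and set
$$x_i^\pm\mapsto\sum_{\sigma\in\Gamma_i}e^{\pm\alpha_\sigma},\qquad h_i\mapsto r_i\sum_{\sigma\in\Gamma_i}\alpha_\sigma .$$

For $i\ne j$, each element of $\Gamma_j$ is incident to exactly $-a_{ij}$ elements of $\Gamma_i$. The images of $h_1,h_2$ have Gram matrix
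$$\begin{pmatrix}36\ell&-36\ell\\-36\ell&24\ell\end{pmatrix}=k\,(b_{ij}).$$
These facts and $|\Gamma_i|=k/r_i$ give all the relations (8.1).

The Serre vector $(x_i^\pm)_0^{1-a_{ij}}x_j^\pm$ has conformal weight $1$. Its lattice degrees are $\pm\gamma$, where
$$\gamma=\alpha_\tau+\sum_{\sigma\in\Gamma_i}n_\sigma\alpha_\sigma,\qquad\tau\in\Gamma_j,\quad n_\sigma\ge0,\quad\sum_\sigma n_\sigma=1-a_{ij}.$$
We have
$$\frac{(\gamma,\gamma)}2=1+\sum_\sigma n_\sigma^2-\sum_{\sigma\text{ incident to }\tau}n_\sigma\ge1.$$
Equality would force every $n_\sigma$ to be $0$ or $1$, with support among the $-a_{ij}$ elements incident to $\tau$. This contradicts $\sum n_\sigma=1-a_{ij}$. So the Serre vector maps to zero.

Similarly, $(x_i^\pm)_{-1}^m\mathbf 1$ has conformal weight $m$ and lattice degrees $\pm\sum n_\sigma\alpha_\sigma$ with $\sum n_\sigma=m$. A component vanishes if $\sum n_\sigma^2>m$, that is, if some $n_\sigma\ge2$. For $m=|\Gamma_i|+1$, every component vanishes. We therefore have a homomorphism $L_{\hat{\mathfrak g}}(\ell,0)\to V_\Lambda$.

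The fields $Y(e^{\alpha_\sigma},z)$ with $\sigma\in\Gamma_i$ commute. Writing $\alpha_E=\sum_{\sigma\in E}\alpha_\sigma$, we obtain
$$x_{-1}^3\mathbf 1\mapsto3!\sum_{E\subset\Gamma_1,\ |E|=3}\pm e^{\alpha_E},\qquad y_{-1}^4\mathbf 1\mapsto4!\sum_{F\subset\Gamma_2,\ |F|=4}\pm e^{\alpha_F}.$$
Distinct pairs $(E,F)$ give distinct lattice degrees $\alpha_E+\alpha_F$.

Let $E$ and $F$ be the three vertices and four edges of one of the triangles with a doubled edge. Then $(\alpha_E,\alpha_F)=-8$. The corresponding component of the image of $\omega$ is $\pm3!\,4!\,e^{\alpha_E+\alpha_F}\ne0$. ∎

This completes the proof of Theorem D.
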